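\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{Exact D5-brane boundary reflection factors\\ from localization}}

\vspace{1cm}
\textbf{Abstract}
\end{center}

\noindent
We determine, for all values of the coupling, the reflection factors of open strings in AdS$_5\times$S$^5$ ending on the D5-branes dual to antisymmetric Wilson lines and to the D3-D5 interface with flux. We attach a fundamental Wilson line to either defect and use localization to compute the planar near-BPS energy of the junction, with any number of scalars inserted. Its large charge expansion gives the zero-momentum reflection of every mirror bound state. We show that these data select a single solution of the crossing equation within the usual class of dressing factors. The result contains no free functions, and it reproduces the known classical string and one-loop computations. The same data rule out the earlier all-loop proposals. Up to a sign and a shift of the length, the magnetic factor is the electric one continued to imaginary chemical potential.

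\tableofcontents

\section{Introduction}

The spectrum of planar ${\cal N}=4$ super Yang-Mills is governed by an integrable two-dimensional theory, the worldsheet theory of strings in AdS$_5\times$S$^5$ \cite{review}. Several defects of the gauge theory give this worldsheet an integrable boundary. Supersymmetry then fixes how a magnon is reflected, except for one scalar function of its momentum and of the coupling \cite{HM,CY,CMS,Drukker}. This reflection factor enters both the asymptotic and the thermodynamic Bethe equations, and crossing symmetry leaves infinitely many candidates for it.

In this article we determine it for two families of $\frac12$-BPS D5-branes. Those of the first family wrap AdS$_2\times$S$^4$, carry $k$ units of electric flux and describe Wilson lines in the antisymmetric representation $\Lambda^k$ \cite{Yamaguchi}. Those of the second wrap AdS$_4\times$S$^2$, carry $q$ units of magnetic flux and describe an interface between U($N$) and U($N+q$) theories \cite{KR}. Both share their reflection matrix with the fundamental Wilson line, whose factor was found in \cite{CMS,Drukker}.

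Correa and Schaposnik Massolo \cite{CS} computed the two factors in classical string theory and proposed solutions of the crossing equation with those limits. Their proposal for the second family contains two unknown functions of the coupling, and neither proposal was tested away from strong coupling. Later, Ipsen and Vardinghus \cite{IV} extended the one-loop analysis of \cite{DM} to nonzero $q$, leaving the all-loop factor open. Exact dressing factors are known for the absorption of a closed string by the interface \cite{KW,GB}, but that is a different problem, in which the brane sits at a fixed worldsheet time. To our knowledge, the proposals of \cite{CS} have remained the only all-loop ones for open strings on these branes.

We obtain the missing finite coupling information from localization. For the fundamental Wilson line, the near-BPS cusp energy has been computed both from integrability \cite{CMS,GS,GLS} and from localization \cite{CHMS,BGPS,GK}, and their agreement served as a test. Here we use such a comparison to solve for the reflection factor. We let a fundamental line end on the defect and adapt the Gram-Schmidt method of Giombi and Komatsu \cite{GK}. That method was extended to insertions on smooth antisymmetric loops in \cite{GJK}, where a Fermi distribution like ours appears. For the interface we build on \cite{Wang,KW,DG}.

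The outcome is simple. Solutions of the crossing equation are built from periodic functions of the rapidity $u$, and the right function is $\cosh2\pi u+\cosh2\pi u_0$. For the first family $u_0$ is a chemical potential conjugate to $k$, and for the second $u_0=iq/2$.

The derivation takes three things as given. One is the localization to two-dimensional Yang-Mills theory, including for $q\geq2$ the identification of the interface operator algebra conjectured and tested in \cite{DG}. Another is integrability, in the form of the boundary L\"uscher formula. The last is the analytic form of the dressing factor, stated in section \ref{crossing}.

Section \ref{setup} introduces the junctions and relates their energy to a two-point function, which is computed in section \ref{exact} and expanded for large charge in section \ref{large}. In section \ref{crossing} we find the solutions of the crossing equation that match this expansion, show that they are unique, and test them at strong and weak coupling. Section \ref{conclusions} collects the final formulas.

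\section{Wilson lines ending on D5-branes with fluxes}\label{setup}

We set $g=\sqrt\lambda/4\pi$ and take $N\to\infty$ with $g$, $\nu=k/N$ and $q\geq0$ fixed. Two functions of a Zhukovsky variable $x$ will appear throughout,
\be\label{uy}
u=g\left(x+\frac1x\right),\qquad y=g\left(x-\frac1x\right).
\ee
We consider a $\frac12$-BPS fundamental half-line that ends at the origin on one of the two defects.
\begin{enumerate}
\item For the first family, the defect is a straight Wilson line whose representation changes from $\Lambda^k$ to $\Lambda^{k-1}$ at the junction. The fundamental line makes an angle $\phi\in(0,\pi)$ with the $\Lambda^{k-1}$ half, and their scalar couplings differ by an angle $\theta$. For $k=1$ this is the usual cusp.
\item For the second family, the line lies on the U($N$) side, at an angle $\phi\in(-\frac\pi2,\frac\pi2)$ from the normal. It ends on the lightest interface scalar in the fundamental representation, a field $Q$ of dimension and R-charge $\frac{q+1}2$ \cite{IV}. Two of the three scalars with a Nahm pole form the complex field $Z$. The line couples to the third one, rotated by $\theta$ towards one of the scalars without a pole.
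\end{enumerate}
In both cases we insert $Z^L$ at the junction, where $Z$ does not couple to the lines. The resulting operator has charge $J=L$ or $J=L+\frac{q+1}2$ respectively, and we write its dimension as $J+\Gamma_L(\phi,\theta)$. It is the ground state of an open string with one end on the D5-brane and the other on the boundary of AdS. We always use the number $L$ of $Z$ fields as the length of the string.

\subsection{Near-BPS energies}

For $\phi=\theta$ the configuration is BPS and $\Gamma_L=0$. A conformal transformation places it on a two-sphere, with the junction at one pole and its conjugate at the other. The defect meets the sphere along a great circle and the fundamental line is a meridian.

Lines on this sphere whose scalar coupling points along $\vec x\times\dot{\vec x}$ are computed by the zero-instanton sector of two-dimensional Yang-Mills theory, with coupling $-g_{\rm YM}^2/2\pi$ \cite{DGRT,Pestun}. This remains true in the presence of the interface \cite{Wang,KW}. The expectation value $m(A)$ of our configuration then depends only on the area of one of the two lunes into which the meridian cuts its hemisphere,
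\be
A=2\theta\quad\text{(first family)},\qquad A=\pi+2\theta\quad\text{(second family)}.
\ee

A derivative with respect to $A$ inserts on the line a topological scalar, which reduces to $Z$ at one pole and to $\bar Z$ at the other. Operators of definite charge are obtained by orthogonalizing its powers \cite{GK}. Products with other gauge-invariant operators play no role at leading order in $N$, since they factorize. Hence the two-point function of our junction operator is
\be\label{hankel}
h_L=\frac{\det\left(\partial_A^{i+j}m\right)_{0\leq i,j\leq L}}{\det\left(\partial_A^{i+j}m\right)_{0\leq i,j\leq L-1}}\,.
\ee

The relation between $h_L$ and the energy is that of \cite{CHMS,GK}. We repeat the argument to show that the defect does not affect it. Let $\tau$ be the time on $\mathbb R\times$S$^3$, so that the height on the two-sphere is $\tanh\tau$, and bend the meridian by a compactly supported $\delta\phi(\tau)$. The scalar coupling has to follow $\vec x\times\dot{\vec x}$. It acquires a component along $Z+\bar Z$, which has no expectation value in a state of definite $J$, and it rotates by $\delta\theta=\delta\phi-\tanh\tau\,\delta\dot\phi$. Since $\partial_\theta\Gamma_L=-\partial_\phi\Gamma_L$ at $\phi=\theta$, first order perturbation theory gives
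\be
\delta\log h_L=-\int d\tau\left(\partial_\phi\Gamma_L\,\delta\phi+\partial_\theta\Gamma_L\,\delta\theta\right)
=\partial_\phi\Gamma_L\int\frac{d\tau\,\delta\phi}{\cosh^2\tau}=\partial_\phi\Gamma_L\,\delta A\,.
\ee
The area dependence of the orthogonal polynomials does not contribute to $\delta h_L$, because their variation has lower degree. Therefore
\be\label{nearBPS}
\Gamma_L=\frac{\phi-\theta}{2}\,\partial_\theta\log h_L+{\cal O}\left((\phi-\theta)^2\right).
\ee

\section{Two-point functions for all values of the coupling}\label{exact}

In two-dimensional Yang-Mills theory each face carries a representation $R$ of U($N$). We define
\be
\hbar=\frac{4\pi g^2}{N}\,,\qquad y_j=\hbar\left(R_j-j+\tfrac{N+1}2\right).
\ee
A face of area $A$ then has weight $V(y)\exp(\frac{A}{2\hbar}\sum_jy_j^2)$, where $V$ is the Vandermonde determinant. In the zero-instanton sector the sums over $y_j$ become integrals along the imaginary axis. The weight of a hemisphere, and its Fourier transform with kernel $e^{-2\pi u_jy_j/\hbar}$, are
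\be
\Psi_N(y)=V(y)\,e^{\frac\pi\hbar\sum y_j^2}\,,\qquad \tilde\Psi_N(u)\propto V(u)\,e^{-\frac\pi\hbar\sum u_j^2}\,.
\ee
We denote by $y_j$ the variables of the hemisphere that contains the fundamental line and by $y'_n$ those of the other one. For both defects the partition function will take the form
\be\label{model}
\int d^Nu\ \tilde\Psi_N(u)^2\prod_{j=1}^Nw(u_j)\,.
\ee
In it $y'_n$ acts as $-\frac\hbar{2\pi}\partial_{u_n}$ on one wave function, and $y_j$ acts as $+\frac\hbar{2\pi}\partial_{u_j}$ on the other.

We will need the expectation values of characteristic polynomials. These follow from the exact identity
\be\label{charpol}
\prod_{n=1}^M\left(y+\tfrac\hbar{2\pi}\partial_{u_n}\right)\tilde\Psi_M
=\tilde\Psi_M\int\frac{du}{\sqrt\hbar}\,e^{-\frac\pi\hbar(u-y)^2}\prod_{n=1}^M(u-u_n)\,.
\ee
To prove it, note that $e^{\pi y^2/\hbar}\prod_n(y-y_n)\Psi_M$ is $\Psi_{M+1}$. Its Fourier transform in the last $M$ variables is the inverse transform of $\tilde\Psi_{M+1}$ in the first one, and the coefficient of $y^M$ fixes the normalization.

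At large $N$ the $u_j$ fill a semicircle on $[-2g,2g]$, whose resolvent is $1/gx$. For large $|y|$ the integral in (\ref{charpol}) is dominated by the saddle $u-y=2g/x$, so $u$ and $y$ are related precisely as in (\ref{uy}). Differentiating with respect to $y$ also gives
\be\label{resolvent}
\hbar\sum_j\frac1{y-y_j}\to\frac{4\pi g}{x}\,.
\ee

To describe the dependence on $w$ we use a Wiener-Hopf factorization. For an entire function $f$, positive on $[-2g,2g]$, we expand $\log f(u)=c_0+\sum_{n\geq1}c_n(x^n+x^{-n})$ and define
\be\label{WH}
P_f(x)=\exp\sum_{n\geq1}\frac{c_n}{x^n}\,,\qquad f(u)=e^{c_0}P_f(x)P_f(1/x)\,.
\ee
The first formula holds for $|x|\geq1$, and the second continues $P_f$ holomorphically to $0<|x|<1$. We also set $P_{1/f}=1/P_f$.

In the Gaussian model, the sums $\sum_j\varphi(u_j)$ are jointly Gaussian at large $N$. Their covariance is $\sum_nn\varphi_n\varphi'_n$, where $\varphi_n$ is the coefficient of $x^n+x^{-n}$ \cite{Johansson}. For $\varphi(u_j)=\log(u-u_j)$ these coefficients are $-1/nx^n$. The weight $w$ therefore multiplies $\langle\prod_j(u-u_j)\rangle$ by $1/P_w(x)$, and
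\be\label{dets}
\Big\langle\prod_{j=1}^N(y-y'_j)\Big\rangle=\frac{{\cal N}(y)}{P_w(x)}\,,\qquad
\Big\langle\prod_{j=1}^N(y-y_j)\Big\rangle=\frac{{\cal N}(y)}{P_w(-x)}\,,
\ee
where ${\cal N}$ does not depend on $w$. The second formula is the first with $u_j\to-u_j$.

\subsection{AdS$_2\times$S$^4$ D5-brane with electric field}

Across a line in $\Lambda^k$, the representation $R$ gains one box in each of $k$ different rows. Calling this set of rows $I$, we have $y'_j=y_j+\hbar$ for $j\in I$ and $y'_j=y_j$ otherwise. The shift of $y_j$ is implemented by $e^{2\pi u_j}$. Summing over $k$ with a fugacity $e^{-2\pi u_0}$ gives (\ref{model}) with $w=f$, where
\be\label{fel}
f(u)=1+e^{2\pi(u-u_0)}\,.
\ee
The projection on a given $k$ sets $u_0$ to its saddle point value \cite{HK},
\be\label{u0}
\frac kN=\int_{-2g}^{2g}\frac{du}{2\pi g^2}\,\frac{\sqrt{4g^2-u^2}}{1+e^{-2\pi(u-u_0)}}\,.
\ee

Now we detach one fundamental strand along half of the loop. The new lune carries $R$ with one extra box, in some row $i\in I$, which changes the weight by $e^{A(y_i+\hbar/2)}$. Thus $m(A)\propto\langle\sum_{i\in I}p_i\,e^{A(y_i+\hbar/2)}\rangle$. Here $p_i$ is the probability that the first box goes to row $i$, in the unique copy of $R'$ inside $R\otimes\Lambda^k\subset R\otimes\square^{\otimes k}$.

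The copies of $R'$ in $R\otimes\square^{\otimes k}$ are labelled by the order in which the boxes are added. In this basis, Young's orthogonal form, the transposition of two consecutive boxes in rows $i$ and then $j$ has diagonal entry $d=\hbar/(y_j-y_i)$ and off-diagonal entry $\sqrt{1-d^2}$. Exchanging the two boxes therefore multiplies the squared component of the antisymmetric vector by $(1+d)/(1-d)$. It follows that the squared components are proportional to $\prod_{i\,{\rm before}\,j}(1+\frac\hbar{y_i-y_j})$. The sum of such a product over the orderings of $n$ rows is $n!$, so
\be
p_i=\frac1k\prod_{j\in I,\,j\neq i}\left(1+\frac\hbar{y_i-y_j}\right).
\ee
These are the residues of a ratio of characteristic polynomials. Dropping a factor $e^{-\hbar A/2}\to1$, we obtain
\be\label{mT}
m(A)\propto\oint\frac{dy}{2\pi i}\,e^{Ay}\,\langle T(y)\rangle\,,\qquad T(y)=\prod_{j=1}^N\frac{y-y_j}{y-y'_j}\,,
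\ee
where the contour is a large circle.

The coefficients of $T$ in powers of $1/y$ are open string operators, normalized to have expectation values of order one. Their connected correlators with single traces are suppressed by $1/N$. Multiplying $T$ by its denominator and factorizing, we see that $\langle T\rangle$ is the ratio of the two expectation values (\ref{dets}). Writing $P$ for $P_f$,
\be
\langle T\rangle=\frac{P(x)}{P(-x)}\,.
\ee
We move the contour to $|x|=1$ and use $dy=u\,dx/x$. The map $x\to-1/x$ preserves $y$ and reverses $u$, so only the odd part of $\langle T\rangle$ contributes. By (\ref{WH}) it is proportional to $[f(u)-f(-u)]/P(-x)P(1/x)$. We conclude that, up to a constant independent of $\theta$ and $j$,
\be\label{moments}
\partial_A^jm=\oint\limits_{|x|=1}\frac{dx}{2\pi ix}\ y^j\,u\sinh(2\pi u)\,\frac{e^{2\theta y}}{P(-x)P(1/x)}\,.
\ee
For $u_0\to\infty$ we have $P\to1$, and this becomes the measure of the fundamental Wilson line \cite{GK}.

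\subsection{AdS$_4\times$S$^2$ D5-brane with magnetic field}

The partition function of the interface is given in eq.~(2.28) of \cite{KW}. In our variables it reads
\be\label{KWmodel}
\int d^Ny\,d^{N+q}y'\ \Psi_N(y)\Psi_{N+q}(y')\,
\frac{\prod_{i<j}2\sin\frac\pi\hbar(y_i-y_j)\prod_{m<n}2\sin\frac\pi\hbar(y'_m-y'_n)}{\prod_{j,n}2\cos\frac\pi\hbar(y_j-y'_n)}\,.
\ee
Bulk operators on the two sides are symmetric polynomials in $y_j$ and in $y'_n$.

Let $s$ run from $-\frac{q-1}2$ to $\frac{q-1}2$ in unit steps. The last factor in (\ref{KWmodel}) is a Cauchy determinant, with $N$ rows $e^{i\pi q(y_j-y'_n)/\hbar}/2\cos\frac\pi\hbar(y_j-y'_n)$ and $q$ rows $e^{2\pi isy'_n/\hbar}$. After Fourier transforming, the former identify $N$ arguments of $\tilde\Psi_{N+q}$ with the $u_j$, with a weight $1/\cosh\pi(u_j+\frac{iq}2)$. The latter freeze the remaining arguments at $is$. The poles met in shifting the $u_j$ to the real axis are cancelled by the antisymmetry of the wave function, so these steps also hold with symmetric polynomials inserted. One arrives at (\ref{model}) with $w=1/f$, which is eq.~(2.33) of \cite{KW}, where now
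\be\label{fmag}
f(u)=\frac{e^{\pi u}+(-1)^qe^{-\pi u}}{B_q(u)}=\frac{2\pi}{\Gamma(\frac{q+1}2+iu)\,\Gamma(\frac{q+1}2-iu)}\,,\qquad
B_q(u)=\prod_s(u-is)\,.
\ee
The frozen arguments multiply the first formula in (\ref{dets}) by $B_q(u)$. Since $f$ is even, so is $P_w$, and
\be\label{ratio}
\Big\langle\prod_{n=1}^{N+q}(y-y'_n)\Big\rangle=B_q(u)\,\Big\langle\prod_{j=1}^N(y-y_j)\Big\rangle\,.
\ee

The line ends on the fields $Q$ and $\tilde Q$. Let $\Pi_i$ project on the component of $Q$ that adds a box to row $i$. As before, the lune contributes $e^{A(y_i+\hbar/2)}$, but the role of $p_i$ is now played by
\be\label{GT}
\tilde Q\,\Pi_i\,Q\ \propto\ \frac{\prod_{n=1}^{N+q}(y_i+\frac\hbar2-y'_n)}{\prod_{j\neq i}(y_i-y_j)}\,.
\ee
We justify this formula case by case.
\begin{itemize}
\item For $q=0$, $Q$ and $\tilde Q$ are oscillators, whose Fock space is the sum of all symmetric representations. The argument of the previous subsection applies with the symmetric vector, and the product over boxes telescopes along each row. The shift $\hbar/2$ is the zero-point term of the symmetrically ordered moment map.
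\item For $q=1$, they are the off-diagonal generators of $U(\mathfrak{gl}_{N+1})$ and (\ref{GT}) is the Gelfand-Tsetlin formula.
\item For $q\geq2$, they belong to the finite W-algebra of the partition $(q,1^N)$ \cite{DG}. By Theorem 4.1 of \cite{FMO}, their matrix elements in a Gelfand-Tsetlin basis are those of $\mathfrak{gl}_{N+1}$, with the polynomial of the top row replaced by the polynomial of degree $N+q$ that generates the centre. This gives (\ref{GT}) up to a common shift of the $y'_n$. Charge conjugation reverses all $y_j$ and $y'_n$, and with them this shift, which must therefore vanish.
\end{itemize}

Summing over $i$, we find (\ref{mT}) with $T(y)=\prod_n(y-y'_n)/\prod_j(y-y_j-\frac\hbar2)$. The shift in the denominator survives the planar limit because it affects $N$ factors. Using (\ref{resolvent}) and (\ref{ratio}),
\be
\langle T\rangle=B_q(u)\,e^{2\pi g/x}\,.
\ee
Its odd part under $x\to-1/x$ is
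\be
\tfrac12B_q(u)\,e^{-\pi y}\left(e^{\pi u}-(-1)^qe^{-\pi u}\right)=e^{-\pi y}\,\frac{\sinh2\pi u}{f(u)}\,.
\ee
Since $A=\pi+2\theta$ and $f\propto P(-x)P(1/x)$, we arrive again at (\ref{moments}), with $P=P_f$ built from (\ref{fmag}). The result is symmetric under $\theta\to-\theta$, as it must be.

Equations (\ref{hankel}), (\ref{nearBPS}) and (\ref{moments}) give the near-BPS energy of both junctions for all $g$, $L$, angle and flux.

\section{Large angular momentum expansion}\label{large}

We now rewrite $h_L$ as a sum of exponentials in $L$. The method is the one behind the Borodin-Okounkov formula and its Toeplitz-plus-Hankel versions \cite{BO}, and we derive the case we need.

Let $D(x)$ and $d_0$ be the quantities $P_f$ and $c_0$ for the function $\sinh(2\pi u)/2\pi u$, and set $x=i\zeta$. Then $y=ig(\zeta+1/\zeta)$, $u=ig(\zeta-1/\zeta)$, and the measure in (\ref{moments}) is proportional to
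\be
\frac{d\zeta}{2\pi i\zeta}\left(\zeta-\frac1\zeta\right)^2b(\zeta)\,b(1/\zeta)\,,\qquad
b(\zeta)=\frac{D(x)\,e^{-2\theta g/x}}{P(-x)}\,.
\ee
The function $b$ is holomorphic and nonzero for $|\zeta|\geq1$, with $b(\infty)=1$.

Let $\psi$ be $\zeta-1/\zeta$ times the monic orthogonal polynomial of degree $L$ in $\zeta+1/\zeta$. The function $\psi\,b(\zeta)b(1/\zeta)$ is odd under $\zeta\to1/\zeta$. Orthogonality says that its Fourier modes vanish from $\zeta^{-L}$ to $\zeta^L$, and the mode $\zeta^{L+1}$ is $h_L$ up to a $\theta$-independent factor. Hence
\be
\psi\,b(\zeta)b(1/\zeta)=\zeta^{L+1}b(1/\zeta)\,v(1/\zeta)-\zeta^{-L-1}b(\zeta)\,v(\zeta)\,,
\ee
for some $v(\zeta)=\sum_{j\geq0}v_j\zeta^{-j}$ with $v_0\propto h_L$. We divide by $b(1/\zeta)$, expand $b(\zeta)/b(1/\zeta)=\sum_nS_n\zeta^n$ on the unit circle, and compare the coefficients of $\zeta^{L+1+i}$ for $i\geq0$. This gives $v_i-\sum_jS_{2L+2+i+j}\,v_j=\delta_{i0}$, so that
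\be\label{fredholm}
h_L\propto\left[(1-K_L)^{-1}\right]_{00}=\frac{\det(1-K_{L+1})}{\det(1-K_L)}\,,\qquad (K_L)_{ij}=S_{2L+2+i+j}\,.
\ee
The $S_n$ decay exponentially, so the expansion in powers of $K_L$ converges for large $L$.

By (\ref{WH}), the continuation to $|\zeta|>1$ is
\be
\frac{b(\zeta)}{b(1/\zeta)}=e^{d_0}D(x)^2\,\frac{2\pi u\,e^{-2\theta u}}{\sinh2\pi u}\,\frac{e^{-c_0}f(u)}{P(x)P(-x)}\,.
\ee
Its only singularities at finite $\zeta$ are poles at $u=\pm ia/2$, with $a=1,2,\dots$. They lie at $x=\pm x_a$, where
\be
x_a=ie^{\tilde E_a/2}\,,\qquad \tilde E_a=2\,{\rm arcsinh}\frac a{4g}\,.
\ee
Here $\tilde E_a$ is the rest energy of the $a$-th mirror bound state. Away from the poles, $f(u)e^{-2\theta u}/\sinh2\pi u$ is bounded for $0\leq\theta\leq\pi$ in the case (\ref{fel}) and for $|\theta|\leq\frac\pi2$ in the case (\ref{fmag}). These are exactly the ranges of the angle in section \ref{setup}. For $n\geq2$ we can thus push the contour that defines $S_n$ to infinity. Using $f(ia/2)=f(-ia/2)$, we get
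\be
S_n=-\sum_{a=1}^\infty(-1)^a\beta_a\gamma_a\,e^{-n\tilde E_a/2}\left(e^{-ia\theta}+(-1)^ne^{ia\theta}\right),
\ee
with
\be\label{gamma}
\beta_a=\frac{a\,e^{d_0}D(x_a)^2}{\sqrt{a^2+16g^2}}\,,\qquad
\gamma_a=\frac{e^{-c_0}f(ia/2)}{P(x_a)P(-x_a)}\,.
\ee

The part of $\log h_L$ linear in $K_L$ is $S_{2L+2}$. From (\ref{nearBPS}),
\be\label{locLuscher}
\Gamma_L=(\phi-\theta)\sum_{a=1}^\infty(-1)^aa\sin(a\theta)\,\beta_a\gamma_a\,e^{-(L+1)\tilde E_a}+\dots
\ee
The omitted terms linear in $\phi-\theta$ contain two or more exponentials. For generic $g$ no $\tilde E_a$ is a sum of two or more mirror energies, as one sees from $\tilde E_a\sim-2\log g$ at weak coupling. The coefficient of every term shown is therefore unambiguous. All its dependence on the D5-brane is in $\gamma_a$.

\section{Boundary crossing condition}\label{crossing}

We follow the conventions of \cite{CMS,CS}. A magnon has $x^\pm=x(u\pm\frac i2)$ and $e^{ip}=x^+/x^-$, and the reflection factor is
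\be\label{R0}
R_0(p)=\frac{1}{\sigma_B^0(p)\,\sigma_T(p)\,\sigma(p,-p)}\,\frac{1+1/(x^-)^2}{1+1/(x^+)^2}\,,\qquad
\sigma_B^0=\frac{D(x^+)}{D(x^-)}\,.
\ee
Here $\sigma$ is the bulk dressing factor and $\sigma_B^0$ that of the fundamental Wilson line. The unknown $\sigma_T$ obeys
\be
\sigma_T(p)\,\sigma_T(\bar p)=1\,,\qquad \sigma_T(p)\,\sigma_T(-p)=1\,,
\ee
where $\bar p$ stands for $x^\pm\to1/x^\pm$ and $-p$ for $x^\pm\to-x^\mp$.

We look for solutions of the usual form, allowing for a sign $\varepsilon=\pm1$,
\be\label{ansatz}
\sigma_T=\varepsilon\,\frac{\Sigma(x^-)}{\Sigma(x^+)}\,.
\ee
This form guarantees that the factor of a bound state depends only on its outermost spectral parameters. We require two properties:
\begin{enumerate}
\item[(a)] $\Sigma$ is a real power of $x$ times an even function that is holomorphic and nonzero at $x=\infty$;
\item[(b)] $H(u)=\Sigma(x)\Sigma(1/x)$, which continues $\Sigma$ inside the unit circle, is meromorphic in $u$ with period $i$.
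\end{enumerate}
Evenness gives unitarity and periodicity gives crossing. As observed in \cite{CS}, there are infinitely many such solutions.

To choose among them we use the L\"uscher formula of \cite{CMS,Drukker}, with the D5-brane at one end of the string:
\be\label{luscher}
\Gamma_L\simeq-\sum_{a=1}^\infty\int_0^\infty\frac{d\tilde p}{2\pi}\log\left[1+\sigma_T^{(a)}\sigma_B^0\bar\sigma_B^0
\left(\frac{z^{[-a]}}{z^{[+a]}}\right)^{2L+2}\left(2(\cos\phi-\cos\theta)\frac{\sin a\phi}{\sin\phi}\right)^2\right].
\ee
The dressing factors are evaluated at $x^\pm=z^{[\pm a]}$, and the bar means $z^{[\pm a]}\to-1/z^{[\mp a]}$, with
\be
z^{[\pm a]}=\frac{\tilde p+ia}{4g}\left(\sqrt{1+\frac{16g^2}{a^2+\tilde p^2}}\pm1\right).
\ee
These correspond to rapidities $u\pm\frac{ia}2$, where $u=\frac{\tilde p}2\sqrt{1+16g^2/(a^2+\tilde p^2)}$. At $\tilde p=0$ we have $z^{[+a]}=x_a$ and $z^{[-a]}=-1/x_a$. Fusing $a$ magnons gives
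\be\label{mirror}
\sigma_T^{(a)}=\varepsilon^a\,\frac{\Sigma(z^{[-a]})}{\Sigma(z^{[+a]})}=\frac{\varepsilon^a\,H(u-\frac{ia}2)}{\Sigma(z^{[+a]})\,\Sigma(1/z^{[-a]})}\,.
\ee

Similarly, (\ref{WH}) shows that $\sigma_B^0\bar\sigma_B^0\simeq a^2\beta_a^2/\tilde p^2$ for small $\tilde p$. This double pole produces the exchange of a single mirror particle \cite{BPT}, through $\int_0^\infty\frac{d\tilde p}{2\pi}\log(1+C^2/\tilde p^2)=C/2$. Its contribution is
\be\label{single}
-\frac{\cos\phi-\cos\theta}{\sin\phi}\sum_{a=1}^\infty(-1)^aa\sin(a\phi)\,\beta_a\sqrt{\sigma_T^{(a)}\big|_{\tilde p=0}}\ e^{-(L+1)\tilde E_a}\,,
\ee
with signs chosen so that the square root is $1$ for the fundamental line \cite{CMS}. The rest of the integral is of higher order in $\phi-\theta$. Comparison with (\ref{locLuscher}) gives infinitely many exact conditions,
\be\label{match}
\sigma_T^{(a)}\big|_{\tilde p=0}=\gamma_a^2\,,\qquad a=1,2,\dots
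\ee

\subsection{Exact solutions}

For the first family we take, with $f$ as in (\ref{fel}),
\be\label{solel}
\varepsilon=1\,,\qquad \Sigma(x)=P(x)P(-x)\,.
\ee
Property (a) is evident. Property (b) holds because
\be
H(u)=e^{-2c_0}f(u)f(-u)\ \propto\ \cosh2\pi u+\cosh2\pi u_0\,.
\ee
Inserting this in (\ref{mirror}) at $\tilde p=0$ gives the square of $\gamma_a$ in (\ref{gamma}), so (\ref{match}) is satisfied.

For the second family the same expression would violate crossing, since (\ref{fmag}) is not periodic. We take instead
\be\label{solmag}
\varepsilon=-1\,,\qquad \Sigma(x)=B_q(u)\,P(x)P(-x)\,,
\ee
for which $H\propto B_q^2f^2\propto\cosh2\pi u+(-1)^q$. The sign and the polynomial combine into the factor
\be\label{rational}
-\frac{B_q(u-\frac i2)}{B_q(u+\frac i2)}=\frac{q+2iu}{q-2iu}\,.
\ee
For a bound state this becomes $\prod_j\frac{q+2j+2iu}{q+2j-2iu}$, with $j$ running from $-\frac{a-1}2$ to $\frac{a-1}2$. At $u=0$ the product is $1$ unless $q+2j=0$ for some $j$. That happens when $a-q$ is positive and odd, which is exactly when $f(ia/2)$, and hence $\gamma_a$, vanishes. So (\ref{match}) holds again for every $a$.

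The two solutions are closely related. Let $\xi_n$ be the value of $x$, with $|\xi_n|>1$, at the zero $u=u_0+i(n+\frac12)$ of (\ref{fel}). The factorization (\ref{WH}) is unique, so (\ref{solel}) can be written as the convergent product
\be
\Sigma(x)=\prod_{n\in\mathbb Z}\left(1-\frac1{x^2\xi_n^2}\right).
\ee
Let us continue $u_0$ along the imaginary axis from $0$ to $iq/2$. Then $q$ of the zeros end at $u=is$, and those with $s>0$ have crossed the cut, which inverts their $\xi_n$. Together these $q$ zeros give $B_q(u)/(gx)^q$. The others become the zeros of (\ref{fmag}) and give $P(x)P(-x)$. Therefore
\be\label{continuation}
\sigma_T^{\rm mag}=-e^{-ipq}\,\sigma_T^{\rm el}\big|_{u_0=iq/2}\,.
\ee

\subsection{Uniqueness}

Suppose that $\Sigma_1$ and $\Sigma_2$ both have properties (a) and (b) and satisfy (\ref{match}). Consider the large values of $a$ that are even for the first family, or of the same parity as $q$ for the second. For them $\gamma_a\neq0$ and $\Sigma_{1,2}(\pm x_a)$ are finite and nonzero, so $H_{1,2}(-ia/2)$ are finite and nonzero too. By periodicity, the numerator in (\ref{mirror}) at $\tilde p=0$ is constant along this sequence. Hence so is
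\be
\frac{\Sigma_1(x_a)\,\Sigma_1(-x_a)}{\Sigma_2(x_a)\,\Sigma_2(-x_a)}\,.
\ee
Since $x_a\to\infty$, the two powers of $x$ must agree. Then $(\Sigma_1/\Sigma_2)^2$ is holomorphic at infinity and constant on a sequence that converges there. It is therefore constant, and $\Sigma_1\propto\Sigma_2$.

The condition with $a=1$ now fixes $\varepsilon$, provided that $\gamma_1\neq0$. The only exceptions are the maximal branes, $u_0=0$ and $q=0$. For $u_0=0$ the sign follows by continuity. For $q=0$ we take it from the one-loop result of \cite{DM}, which gives $\varepsilon=-1$ as for all other $q$.

We can also test the proposals of \cite{CS} directly against (\ref{match}).
\begin{itemize}
\item Their solution for the first family is an integral over two arcs, used both inside and outside the unit circle, so its $H$ is constant. Then $\sigma_T^{(a)}|_{\tilde p=0}$ has a single limit for $a\to\infty$. In contrast, $\gamma_a^2$ approaches $e^{-2c_0}(1+(-1)^ae^{-2\pi u_0})^2$, which alternates.
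\item In their solutions for the second family and for the maximal branes, $\Sigma$ contains a factor $\sinh2\pi u$ at small $|x|$. Then $\sigma_T^{(a)}|_{\tilde p=0}$ vanishes for all large $a$, whatever the two undetermined functions are. In contrast, $\gamma_a\neq0$ on the sequence used above.
\end{itemize}
Thus these proposals cannot hold at finite coupling, although we will see that they have the right classical limit.

\subsection{Verifications at strong coupling}

No string theory result has been used so far, so the computations of \cite{CS} are independent tests. We send $g\to\infty$ with
\be
u_0=2g\cos\alpha_0\,,\qquad q=4g\tan\varphi_0\,,\qquad r=\sec\varphi_0-\tan\varphi_0\,,
\ee
and take $\alpha_0\leq\frac\pi2$. Equation (\ref{u0}) becomes $\pi\nu=\alpha_0-\frac12\sin2\alpha_0$, so $\alpha_0$ is the latitude of the S$^4$. The angle $\varphi_0$ is the boundary value of the sine Gordon field in \cite{CS}, related to the distance of the brane from the centre of AdS by $\cosh\rho_0=\sec\varphi_0$.

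Write $1/\sigma_T=e^{i\delta_T}$ and $F(u)=f(u)f(-u)$, and expand $\log F(2g\cos t)=F_0+2\sum_nF_n\cos nt$. For $x^\pm\to e^{\pm ip/2}$ we have $\delta_T=-2\sum_nF_n\sin\frac{np}2$ at order $g$. Let $\eta(z)$ be holomorphic in the unit disk, with $\eta(0)=0$ and ${\rm Re}\,\eta(e^{it})=g\,\partial_u\log F$. Then
\be
\sum_nnF_nz^n=\tfrac12\left[\left(z-\tfrac1z\right)\eta(z)+\eta'(0)\right],
\ee
because both sides vanish at $z=0$ and have the same imaginary part on the circle. It follows that $d\delta_T/dp=\sin\frac p2\,{\rm Im}\,\eta(e^{ip/2})-\frac12\eta'(0)$.

For the first family, $\partial_u\log F$ tends to $2\pi\,{\rm sign}(u)$ for $|u|>u_0$ and to zero otherwise. This is how the arcs of \cite{CS} arise. For the second family it tends to $4\arctan(2u/q)$. Respectively,
\be
\eta=-4ig\left[{\rm arctanh}(ze^{i\alpha_0})-{\rm arctanh}(ze^{-i\alpha_0})\right],\qquad \eta=8g\arctan(rz)\,,
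\ee
and we obtain
\begin{align}
\frac{d\delta_T}{dp}&=2g\sin\tfrac p2\,\log\left|\frac{\sin\alpha_0+\sin\frac p2}{\sin\alpha_0-\sin\frac p2}\right|-4g\sin\alpha_0\,,\label{strong1}\\
\frac{d\delta_T}{dp}&=2g\sin\tfrac p2\,\log\frac{1+\cos\varphi_0\sin\frac p2}{1-\cos\varphi_0\sin\frac p2}-4gr\,.\label{strong2}
\end{align}

Equation (\ref{strong1}) is the derivative of the flux-dependent part of the classical phase in section 3.1 of \cite{CS}. The derivative of the phase in their section 3.2 is (\ref{strong2}) with $r$ replaced by $\cos\varphi_0$. This difference comes from the definition of length. Theirs is the angular momentum in the bulk of the worldsheet, which omits the amount $\frac q2\sin\varphi_0$ carried by an endpoint in the magnetic field. Since $J\simeq L+\frac q2$, each such endpoint contributes
\be\label{length}
L_{\rm CS}-L=\tfrac q2(1-\sin\varphi_0)=2g(\cos\varphi_0-r)\,.
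\ee
The combination $2pL+\delta_T$ that enters the Bethe equations is then the same. In particular, the two terms that \cite{CS} matched with undetermined functions are both reproduced.

Next we consider finite size corrections. Summing the series in (\ref{gamma}) gives the Poisson integral
\be\label{poisson}
\gamma_a=f(ia/2)\,\exp\left[-\int_0^\pi\frac{dt}\pi\,\frac{a\sqrt{a^2+16g^2}}{a^2+16g^2\cos^2t}\,\log f(2g\cos t)\right].
\ee
For large $g$ the kernel tends to $a/(4g\cos^2t)$. In the second family we first normalize $f(0)=1$ and then integrate by parts. We find, respectively,
\begin{align}
\frac{\log\gamma_a}a&\to-\int_0^{\alpha_0}dt\,\frac{\cos t-\cos\alpha_0}{\cos^2t}=\sin\alpha_0+\log\tan\left(\tfrac\pi4-\tfrac{\alpha_0}2\right),\\
\frac{\log\gamma_a}a&\to-\int_0^\pi\frac{dt}\pi\,\frac{\sin^2t}{\cos t}\arctan\frac{\cos t}{\tan\varphi_0}=r+\log\tan\tfrac{\varphi_0}2\,.
\end{align}
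For a string between two D5-branes at angles, the leading correction is $\gamma_1^2$ times that of the fundamental cusp. This gives the factors $e^{2\sin\alpha_0}\tan^2(\frac\pi4-\frac{\alpha_0}2)$ and, after using (\ref{length}), $e^{2\cos\varphi_0}\tan^2\frac{\varphi_0}2$. They are the ones obtained from classical strings in section 4.1 of \cite{CS}.

For the maximal branes $\gamma_1=0$, and the pp-wave computation in section 4.2 of \cite{CS} requires $\sigma_B\bar\sigma_B\to1$ for $a=1$, where $\sigma_B=\sigma_B^0\sigma_T$. In this case $\sigma_B$ is built from the factorization of $G(u)=\tanh(\pi u)/u$. As $1/z^{[-1]}$ is the complex conjugate of $z^{[+1]}$, we have
\be
\sigma_B\bar\sigma_B=\left(u^2+\tfrac14\right)\tanh^2(\pi u)\ {\cal G}^2\,,
\ee
where $\log{\cal G}$ is the Poisson integral of $\log G$ at the point $z^{[-1]}$. For $g\to\infty$ at fixed $\tilde p\neq0$, this point tends to the unit circle and $u$ is of order $g$. Then ${\cal G}\simeq1/|u|$ and $\sigma_B\bar\sigma_B\to1$, as required. The poles with even $a$ survive, but $\beta_a\gamma_a^2$ is of order $1/g$ for them, so the pp-wave limit does not see them.

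\subsection{Verifications at weak coupling}

For $g\to0$ at fixed $u$, both $c_n$ and $x^{-n}$ are of order $g^n$. Thus
\be\label{weak}
\log\left[P(x)P(-x)\right]=\frac{g^4}{u^2}\,(\log f)''(0)+{\cal O}(g^6)\,,
\ee
where $(\log f)''(0)$ is $4\pi^2\nu(1-\nu)$ for the first family and $2\psi'(\frac{q+1}2)$ for the second, with $\psi'$ the trigamma function.

In the second family only (\ref{rational}) remains at leading order. Consider a magnon made of one of the three scalars without a Nahm pole, with wave function $e^{-ipn}+Re^{ipn}$ on the sites $n\geq1$. On the fundamental Wilson line it has $R=e^{-ip}$ \cite{DK}. On the D5-brane we therefore predict
\be
R=e^{-ip}\,\frac{q-2iu}{q+2iu}=e^{-ip}\,\frac{\frac{q+1}2(e^{ip}-1)+1}{\frac{q-1}2e^{ip}-\frac{q+1}2}\,.
\ee
This is exactly eq.~(35) of \cite{IV}. That formula was derived from Feynman diagrams for $q=1$ and conjectured from an integrable spin chain for $q\geq2$. We only used it to fix the sign at $q=0$, so the agreement for $q\geq1$ is an independent test.

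In the first family we can test all the $\gamma_a$ at once, and away from the BPS limit. At weak coupling $\beta_a\to1$, $e^{-\tilde E_a}\to4g^2/a^2$ and $\gamma_a\to1-\nu+(-1)^a\nu$. For $L=0$ and $0<\phi<\pi$, the sum (\ref{single}) becomes
\be\label{oneloop}
\Gamma_0=2g^2\,\frac{\cos\phi-\cos\theta}{\sin\phi}\,(\phi-\pi\nu)\,.
\ee
This can be computed directly. The one-loop exchange between two fundamental half-lines is $2g^2\phi\,(\cos\phi-\cos\theta)/\sin\phi$ \cite{DGO}. The quadratic Casimir of $\Lambda^k$ is $C_k=k(N-k+1)$, so the exchanges of our fundamental line with the $\Lambda^k$ and $\Lambda^{k-1}$ halves have colour factors
\be
\frac{C_1+C_k-C_{k-1}}{2C_1}\to1-\nu\,,\qquad \frac{C_1+C_{k-1}-C_k}{2C_1}\to\nu\,.
\ee
The second exchange has angles $\pi-\phi$ and $\pi-\theta$, and the exchange between the two halves of the straight line vanishes. Their sum is (\ref{oneloop}). At $k=N/2$ this nonzero result comes entirely from the poles with even $a$, which the earlier proposal lacks.

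\section{Conclusions}\label{conclusions}

We have computed the exact planar near-BPS energy of a fundamental Wilson line ending on an antisymmetric line or on the D3-D5 interface, and we have used it to fix the reflection factors of the dual D5-branes. They are given by (\ref{R0}) with the following $\sigma_T$, where $|x^\pm|>1$ and $u_z=g(z+1/z)$.

For the D5-branes with electric flux, $\sigma_T=e^{i\chi(x^+)-i\chi(x^-)}$ with
\be
\chi(x)=i\oint\limits_{|z|=1}\frac{dz}{2\pi i}\,\frac{\log\left[\cosh2\pi u_z+\cosh2\pi u_0\right]}{x-z}\,,
\ee
and $u_0$ is determined by $k/N$ and $g$ through (\ref{u0}). For the D5-branes with magnetic flux,
\begin{align}
\sigma_T&=\frac{q+2iu}{q-2iu}\ e^{i\chi(x^+)-i\chi(x^-)}\,,\\
\chi(x)&=-2i\oint\limits_{|z|=1}\frac{dz}{2\pi i}\,\frac{\log\left[\Gamma(\frac{q+1}2+iu_z)\,\Gamma(\frac{q+1}2-iu_z)\right]}{x-z}\,.
\end{align}
These formulas hold for all values of the flux, including the maximal branes, and are related by (\ref{continuation}). They supply the scalar factor that was missing from the asymptotic Bethe equations of both systems.

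Our uniqueness argument applies to factors of the form (\ref{ansatz}) with properties (a) and (b). We have not excluded more general solutions of the crossing equation. The comparison with integrability involved the exchange of a single mirror particle of arbitrary rank, whereas (\ref{fredholm}) contains all orders in wrapping. Recovering the rest from the thermodynamic Bethe ansatz, as was done for the fundamental line in \cite{GS,GLS}, would be a further test. So would a three-loop computation of anomalous dimensions, which is the order at which the term (\ref{weak}) first contributes.

\end{document}
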